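\documentclass[12pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{setspace}
\usepackage{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\low}{low}

\title{Local Invariance on Small Menus: A Sharp Threshold for Aggregating Consumption Dependent Choice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\onehalfspacing
\maketitle

\begin{abstract}
We ask when the long run choices of an agent whose tastes respond to past consumption can be treated as random utility data. \citet{turansick2023} shows that the long run distribution over preferences is the same at all menus exactly when local invariance equations hold at every menu. We show that the equations on small menus already give this conclusion approximately. With $n$ alternatives and preferences that mix within $\tau$ periods, we bound the misspecification that survives local invariance on menus of size at most $k$. The bound is zero at $k=n$ and is optimal up to a constant factor when $k/n$ is bounded away from one. As $n$ and $\tau$ grow, the worst case falls from one to zero at a sharp threshold, which is $k=\sqrt{2n\log\tau}$ when $\log\tau=o(n)$. We also find how large the menus must be when the equations hold only approximately, and how many equations a test must contain.
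\end{abstract}

\section{Introduction}\label{Intro}

Choice data are often averages over time. A household buys from the same shelf week after week, and an analyst fits a random utility model to the resulting shares. This presumes that the distribution of tastes does not depend on what is on the shelf. Habits, cravings, and learning can all break the presumption, because the shelf limits what is consumed and consumption shapes later tastes.

\citet{turansick2023} studies this problem in a Markov model of preferences. He calls the dynamics menu invariant if the long run distribution over preferences is the same at every menu. His main theorem says that menu invariance is equivalent to local invariance, which requires that removing one alternative from a menu leave the distribution of next period's preference unchanged. With $n$ alternatives there are about $n2^{n-1}$ such equations, on menus of all sizes. The theorem draws no conclusion when the large menus are left unchecked.

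Some failures really are invisible on small menus. Suppose that tomorrow's taste depends on how highly the agent ranked the good she consumed today. On a small menu she gets her favorite good on some days and settles for less on others, and the effects of these days can cancel. On the full menu she always gets her favorite, so nothing cancels. However, the cancellation has to occur at every small menu size at once, and transition probabilities are bounded. This limits how much can be hidden.

Our first goal is to find this limit. Suppose that local invariance holds on menus with at most $k$ alternatives and that preferences mix within $\tau$ periods. Our main theorem shows that the long run distributions at any two menus, of any size, differ by at most a constant times
\begin{equation*}
\tau\left(1+\frac{k}{\sqrt n}\right)\prod_{j=1}^{k}\sqrt{\frac{n-j}{n+j-1}}.
\end{equation*}
The product is at most $e^{-k^2/2n}$. It vanishes at $k=n$, which gives Turansick's theorem as a special case. When $k/n$ is bounded away from one, the bound is optimal up to a constant factor, even for the distance between the observed choices and the best fitting random utility model. There is also a sharp threshold. For large $\tau$ with $\log\tau=o(n)$, checking menus slightly larger than $\sqrt{2n\log\tau}$ makes the misspecification vanish. Checking menus slightly smaller leaves room for data at distance almost one from every random utility model.

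Our second goal is to find out how precisely, and at how many menus, local invariance must be checked. Let $\epsilon$ be the tolerated misspecification and let $L=\log(\tau/\epsilon)$. If the equations hold up to a small error $\eta$, the required menu size is of order $\min\{n,\sqrt{nL}+nL/\log(1/\eta)\}$. Exact menu invariance requires $2^n-n-2$ equations, while tolerance $\epsilon$ requires $\exp(\Theta(\min\{n,\sqrt{nL}\}))$ of them.

Section \ref{Model} sets up the model, and Section \ref{Examples} gives two motivating examples. Section \ref{MI} states the main results. Section \ref{Discussion} discusses their limits and the related literature, including the work on approximate inclusion-exclusion on which our method draws. Proofs are in the appendix.

\section{Model}\label{Model}
\subsection{Preliminaries}

The set $X$ contains $n\geq3$ alternatives. A menu is a subset of $X$ with at least two elements, and $\mathcal X$ is the set of menus. A preference is a linear order on $X$, and $\mathcal L(X)$ is the set of preferences. We write $M(\succ,A)$ for the best element of $A$ under $\succ$, and $\low(x,\succ)=\{x\}\cup\{y:x\succ y\}$. For a vector $v$, let $\|v\|=\frac12\sum_i|v_i|$, so that the distance between two distributions is their total variation distance. Logarithms are natural. The letter $C$ denotes an absolute constant whose value may change from line to line.

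\subsection{Data Generating Process}

We work in the model of \citet{turansick2023}.

\begin{definition}
A \textbf{transition function} is a map $t:X\times\mathcal L(X)\to\Delta(\mathcal L(X))$. It has \textbf{full support} if each $t(x,\succ)$ gives positive probability to every preference.
\end{definition}

Transition functions have full support unless we say otherwise. An agent faces the same menu $A$ in each period. If her preference is $\succ$, she consumes $M(\succ,A)$ and draws her next preference from $t(M(\succ,A),\succ)$. These distributions are the rows of a Markov matrix $M_A$, whose unique stationary distribution is $\nu_A$. The data generated by $t$ are the random choice rule
\begin{equation*}
p(x,A)=\nu_A(\{\succ:M(\succ,A)=x\}).
\end{equation*}
A random utility model \citep{block1960} uses a single distribution $\mu$ in place of all the $\nu_A$. We write $p_\mu$ for its random choice rule.

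\begin{definition}
The \textbf{menu dependence} and the \textbf{misspecification} of $t$ are
\begin{equation*}
D(t)=\max_{A,B\in\mathcal X}\|\nu_A-\nu_B\|,\qquad
R(t)=\min_{\mu}\max_{A\in\mathcal X}\|p(\cdot,A)-p_\mu(\cdot,A)\|.
\end{equation*}
We call $t$ \textbf{menu invariant} if $D(t)=0$.
\end{definition}

Taking $\mu=\nu_X$ shows that $R(t)\leq D(t)\leq1$. We also need to measure how long a preference shock lasts. For a Markov matrix $K$, let $\delta(K)$ be the largest distance between two of its rows. This is Dobrushin's coefficient. It is submultiplicative, and $\|vK\|\leq\delta(K)\|v\|$ whenever the entries of $v$ sum to zero.

\begin{definition}
The \textbf{memory} of $t$ is $\tau(t)=\max_{A\in\mathcal X}\sum_{s\geq0}\delta(M_A^s)$.
\end{definition}

Memory is finite under full support and has the same order as the largest mixing time of the chains $M_A$. If in each period the preference is redrawn from a fixed distribution with probability $1/\tau$, then $\delta(M_A)\leq1-1/\tau$ and so $\tau(t)\leq\tau$.

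\section{Examples}\label{Examples}

Our first example shows how menu dependence can hide from small menus.

\begin{example}[Settling for Less]\label{Settling}
Let $n=4$, let $\nu$ be uniform on $\mathcal L(X)$, and let $v\neq0$ be a small vector whose entries sum to zero. Set $t(x,\succ)=\nu+g(r)v$, where $r$ is the number of alternatives ranked above $x$ and
\begin{equation*}
(g(0),g(1),g(2),g(3))=(1,-3,3,-1).
\end{equation*}
Under $\nu$, the value of $r$ for the chosen alternative has distribution $(\frac12,\frac13,\frac16,0)$ at a pair and $(\frac34,\frac14,0,0)$ at a triple. In both cases $g$ has mean zero. Hence $\nu_A=\nu$ at every menu other than $X$, while $\nu M_X=\nu+v$.
\end{example}

For general $n$ the same trick works with $g(r)=(-1)^r\binom{n-1}{r}$, but $v$ must then be exponentially small. Our main theorem quantifies this tradeoff.

Our second example is an extreme version of the persistent cravings in \citet{turansick2023}. Everything that the agent wanted more than what she got stays at the top of her next ranking. Her preference then gradually comes to record which goods are unavailable, and this is enough to produce any pattern of choice.

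\begin{proposition}\label{Anything}
Let $p$ be any random choice rule with $p(x,A)>0$ for all $x\in A\in\mathcal X$, and let $\xi>0$. Then $p$ is generated by a transition function $t$ with $D(t)>1-\xi$.
\end{proposition}

Thus the model alone restricts time averages only by positivity. Applied to a logit rule, the proposition also shows that $R(t)$ can be zero while $D(t)$ is close to one. A failure of menu invariance is therefore not enough to establish misspecification. For this reason we prove our upper bounds for $D$ and our quantitative lower bounds for $R$.

\section{Menu Invariance}\label{MI}

For a distribution $\nu$, a menu $A$ with $|A|\geq3$, and $x\in A$, let
\begin{equation}\label{phi}
\begin{split}
\phi_\nu(x,A)&=\sum_{\succ:\,M(\succ,A)=x}\nu(\succ)\big[t(x,\succ)-t(M(\succ,A\setminus\{x\}),\succ)\big]\\
&=\nu M_A-\nu M_{A\setminus\{x\}}.
\end{split}
\end{equation}
The local invariance equation at $(x,A)$ is $\phi_\nu(x,A)=0$. It says that, among agents who want $x$, getting $x$ and getting the runner-up lead to the same distribution of tastes.

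\begin{definition}
Let $3\leq k\leq n$ and $\eta\geq0$. A transition function is \textbf{$(k,\eta)$-locally invariant} if there is a menu $A_0$ such that $\nu=\nu_{A_0}$ satisfies $\|\phi_\nu(x,A)\|\leq\eta$ whenever $x\in A$ and $3\leq|A|\leq k$. When $\eta=0$ we call it \textbf{$k$-locally invariant}.
\end{definition}

By Equation \ref{phi}, a menu invariant $t$ satisfies all the equations for every choice of $A_0$. The substance of Theorem 1 of \citet{turansick2023} is the converse, that $n$-local invariance implies $D(t)=0$.

\subsection{Local Invariance on Small Menus}

Define
\begin{equation*}
\beta(n,k)=\prod_{j=1}^k\sqrt{\frac{n-j}{n+j-1}},\qquad
\Gamma(n,k)=\left(1+\frac{k}{\sqrt n}\right)\beta(n,k).
\end{equation*}
Let $\bar R(n,k,\tau)$ be the supremum of $R(t)$ over all $k$-locally invariant $t$ with memory at most $\tau$.

\begin{theorem}\label{Main}
Let $3\leq k\leq n$.
\begin{enumerate}
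\item Every $k$-locally invariant $t$ satisfies $R(t)\leq D(t)\leq C\,\tau(t)\,\Gamma(n,k)$.
\item For each $\theta<1$ there is $c_\theta>0$, depending only on $\theta$, such that
\begin{equation*}
\bar R(n,k,\tau)\geq c_\theta\min\{1,\tau\,\Gamma(n,k)\}
\end{equation*}
whenever $\tau\geq2$ and $k\leq\min\{\theta n,n-10\}$.
\end{enumerate}
\end{theorem}

Since $\Gamma(n,n)=0$, the case $k=n$ of the first part is Turansick's theorem. The second part shows that the bound has the right dependence on all three parameters. In particular, memory cannot be dropped from it.

To see why the first part holds, fix a preference and a large menu $A$, and draw a random submenu of size $j$. The probability that the agent consumes her $r$th favorite element of $A$ is a polynomial in $r$ of degree $j-1$. Signed combinations of small submenus thus produce polynomials of low degree. A polynomial that is near one at the top rank and near zero elsewhere reproduces consumption from $A$ itself, for all preferences at once. For the second part we build an agent who occasionally enters or leaves a phase of attachment to one good. Entry and exit balance on small menus, as in Example \ref{Settling}. On certain large menus consumption only ever triggers entry, and different menus lead to attachment to different goods.

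The same construction locates the critical menu size. For $0\leq u\leq1$, let
\begin{equation*}
I(u)=\int_0^u\artanh(s)\,ds=\tfrac12\big[(1+u)\log(1+u)+(1-u)\log(1-u)\big].
\end{equation*}
Let $k^*(n,\tau)$ be the largest real $k\in[0,n]$ with $nI(k/n)\leq\log\tau$.

\begin{theorem}\label{Threshold}
Fix $\xi\in(0,1)$. Let $n\to\infty$ and $\tau\to\infty$ at any relative rate, with $3\leq k\leq n$.
\begin{enumerate}
\item If $k\geq(1+\xi)k^*(n,\tau)$, then $\bar R(n,k,\tau)\to0$.
\item If $k\leq(1-\xi)k^*(n,\tau)$, then $\bar R(n,k,\tau)\to1$.
\end{enumerate}
The same limits hold for the supremum of $D(t)$. If $\log\tau=o(n)$, then $k^*(n,\tau)\sim\sqrt{2n\log\tau}$.
\end{theorem}

Below the threshold, the choices from all the checked menus can be exactly those of a random utility model, while every random utility model misallocates almost all of the probability at some larger menu.

\subsection{Failures of Local Invariance}

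We next let the checked equations fail by a small amount. For the remaining two theorems, assume that $n\geq n_0$, $\tau\geq2$, and $0<\epsilon\leq\epsilon_0$, where $n_0$ and $\epsilon_0$ are suitable absolute constants. Put $L=\log(\tau/\epsilon)$. The constants in $\Theta(\cdot)$ are absolute.

\begin{theorem}\label{Noise}
Let $0<\eta\leq(\epsilon/(n\tau))^4$. The smallest $k$ such that every $(k,\eta)$-locally invariant $t$ with memory at most $\tau$ has $R(t)\leq\epsilon$ is
\begin{equation*}
\Theta\left(\min\left\{n,\ \sqrt{nL}+\frac{nL}{\log(1/\eta)}\right\}\right).
\end{equation*}
The same is true with $D$ in place of $R$.
\end{theorem}

Precision and menu size are thus substitutes. The required menu size is inversely proportional to the number of digits to which the equations hold, until it reaches its floor of order $\sqrt{nL}$.

\subsection{The Number of Equations}

Finally, we let the analyst choose any collection of equations.

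\begin{definition}
A \textbf{test} consists of a menu $A_0$ and a set $\mathcal T$ of pairs $(x,A)$ with $x\in A$ and $|A|\geq3$. Its \textbf{size} is $|\mathcal T|$. A transition function \textbf{passes} if $\phi_{\nu_{A_0}}(x,A)=0$ for all $(x,A)\in\mathcal T$. The \textbf{graph} of the test has vertex set $\mathcal X$ and joins $A$ to $A\setminus\{x\}$ for each $(x,A)\in\mathcal T$.
\end{definition}

\begin{proposition}\label{Exact}
For every $n\geq3$, passing a test implies menu invariance if and only if its graph is connected. The smallest such test has size $2^n-n-2$.
\end{proposition}

No menu can be skipped if the goal is exact invariance. A positive tolerance changes the count substantially.

\begin{theorem}\label{Count}
The smallest size of a test such that every passing $t$ with memory at most $\tau$ has $R(t)\leq\epsilon$ is
\begin{equation*}
\exp\left(\Theta\big(\min\{n,\sqrt{nL}\}\big)\right).
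\end{equation*}
The same is true with $D$ in place of $R$.
\end{theorem}

For fixed $L$, checking every menu up to the size required by Theorem \ref{Main} takes $\exp(\Theta(\sqrt n\log n))$ equations. Theorem \ref{Count} shows that most of these can be omitted, and that using large menus does not improve the order of the exponent.

\section{Discussion}\label{Discussion}

When preferences do not persist for too long, local invariance on small menus justifies the use of random utility on all menus. Our lower bounds are worst case statements, and a particular behavioral model may need much less. The results also leave some gaps. Theorem \ref{Main} is not shown to be tight within a constant factor when $k/n\to1$, and we do not determine the constants in Theorems \ref{Noise} and \ref{Count}. The lower bound in Theorem \ref{Count} concerns tests fixed in advance, and does not cover tests tailored to a known stationary distribution.

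\subsection{Related Literature}

The model, menu invariance, and local invariance are due to \citet{turansick2023}. He also expresses $\nu_A-\nu_{A\setminus\{x\}}$ through mean passage times and the failure of the equation at $(x,A)$. That formula takes the failure at $A$ as an input, whereas we bound it at menus where it has not been checked. \citet{lu2020} study time averages for forward looking agents, and \citet{valkanova2024} studies choices generated by Markov chains over alternatives. \citet{frick2019} and \citet{turansick2024} characterize dynamic random utility when sequences of choices are observed.

The scale $\sqrt n$ comes from approximate inclusion-exclusion, introduced by \citet{linial1990} and developed by \citet{kahn1996}. The order $\sqrt{n\log(1/\epsilon)}$ for the underlying polynomial approximation is found in \citet{buhrman1999} and, in the dual form used in our Lemma \ref{Dual}, in \citet{borwein1999}. In choice theory the closest result is that of \citet{chierichetti2024}. They show that, when the data are known to come from a static random utility model, menus of size $\Theta(\sqrt n)$ are necessary and sufficient to predict all choice probabilities to constant accuracy. A recent preprint \citep{ie2026} shows that estimating the size of a union of $n$ sets within a constant factor takes $2^{\Theta(\sqrt n)}$ intersection queries. Theorem \ref{Count} has the same form, and both upper bounds use sampling.

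Our passage from submenus to polynomials is the usual symmetrization argument of that literature, and the perturbation step in Lemma \ref{Reduction} is standard \citep{mitrophanov2005}. The use of discrete orthogonal polynomials for such extremal problems follows \citet{krasikov2004}. Two further steps are needed here. First, we estimate the approximation error itself up to a constant factor, and we are not aware of an earlier estimate of this precision. Second, we turn the dual solution into preference dynamics whose long run choices are far from every random utility model.

\appendix

\section{Proofs for Section \ref{Examples}}

\begin{proof}[Proof of Proposition \ref{Anything}]
Let $q$ be a positive random choice rule, with $q(x,\{x\})=1$. For nonempty $B\subseteq X$, let $\mu_B^q$ be the distribution of the preference that ranks $X\setminus B$ first, then an element $y$ drawn from $q(\cdot,B)$, and then the rest of $B$. The first and last groups are ranked by a fixed order. With $\pi$ uniform on $\mathcal L(X)$ and $\gamma\in[0,1]$, set
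\begin{equation*}
t^{q,\gamma}(x,\succ)=(1-\gamma)\mu^q_{\low(x,\succ)}+\gamma\pi.
\end{equation*}

Take $\gamma=0$ and a menu $A$, and follow the set $B=\low(M(\succ,A),\succ)$ over time. It always contains $A$. It never grows, because the next preference ranks $X\setminus B$ above $A$. It shrinks whenever $y\notin A$, which has positive probability if $B\neq A$. Hence eventually $B=A$ forever. The unique stationary distribution is $\mu_A^q$, and it generates $q(\cdot,A)$.

Let $\Phi_\gamma(q)$ be the data generated by $t^{q,\gamma}$. Let $\mathcal K$ be a closed ball around $p$, in the affine hull of the random choice rules, that contains only positive rules. Stationary distributions are unique for all $(q,\gamma)\in\mathcal K\times[0,1]$, and a limit of stationary distributions is stationary for the limiting matrix. They are therefore continuous in $(q,\gamma)$, and $\Phi_\gamma(q)\to q$ uniformly on $\mathcal K$ as $\gamma\to0$. For small $\gamma>0$, the map $q\mapsto p+q-\Phi_\gamma(q)$ sends $\mathcal K$ into itself. Brouwer's theorem gives $q$ with $\Phi_\gamma(q)=p$, and $t^{q,\gamma}$ has full support.

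For distinct pairs $A$ and $B$, the distributions $\mu_A^q$ and $\mu_B^q$ have disjoint supports. Thus $D(t^{q,\gamma})\to1$ uniformly on $\mathcal K$ as $\gamma\to0$.
\end{proof}

\section{Proofs for Section \ref{MI}}

\subsection{Two Estimates for Polynomials}

For $k<n$ we have
\begin{equation}\label{logbeta}
-\log\beta(n,k)=\sum_{j=1}^k\artanh\frac{2j-1}{2n-1}=\frac12\sum_{j=1}^k\log\left(1+\frac{2j-1}{n-j}\right).
\end{equation}
The $j$th term of the first sum lies between $\frac{2j-1}{2n}$ and $\frac{2j-1}{2(n-k)}$. It follows that
\begin{equation}\label{betabounds}
e^{-k^2/(2(n-k))}\leq\beta(n,k)\leq e^{-k^2/(2n)},\qquad\Gamma(n,k)\leq2e^{-k^2/(4n)}.
\end{equation}

We use the following facts from \citet[Section 9.5]{koekoek2010}. Fix $N\geq2$ and $\alpha\in\{0,2\}$. Give $\{0,\dots,N-1\}$ the weight $w(r)=\binom{r+\alpha}{\alpha}$ and write $\|f\|_w^2=\sum_rw(r)f(r)^2$. The Hahn polynomials $Q_j=Q_j(\cdot\,;\alpha,0,N-1)$, for $0\leq j<N$, are orthogonal for this weight, have degree $j$, and satisfy $Q_j(0)=1$. Their squared norms $h_j$ are given by
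\begin{equation}\label{norms}
\frac1{h_j}=\frac{(2j+\alpha+1)\,((j+\alpha)!)^2\,((N-1)!)^2}{\alpha!\,(j!)^2\,(N-1-j)!\,(N+j+\alpha)!}.
\end{equation}
They also satisfy $\mathcal HQ_j=j(j+\alpha+1)Q_j$, where
\begin{equation*}
\mathcal Hf(r)=(r+\alpha+1)(N-1-r)[f(r)-f(r+1)]+r(N-r)[f(r)-f(r-1)].
\end{equation*}
Let $\mathbf 1_0$ be the indicator of $r=0$. Since $w(0)Q_j(0)=1$, we have $\mathbf 1_0=\sum_jQ_j/h_j$. Below, $\|\cdot\|_2$ is the unweighted Euclidean norm.

\begin{lemma}\label{Primal}
For $2\leq k\leq N$ there is a polynomial $\tilde P$ of degree at most $k-2$ such that $|\tilde P|\leq2$ on $\{0,\dots,N-1\}$ and
$\sum_{r=0}^{N-1}|\mathbf 1_0(r)-\tilde P(r)|\leq C\,\Gamma(N+1,k)$.
\end{lemma}

\begin{proof}
Take $\alpha=2$, $\tilde P=\sum_{j\leq k-2}Q_j/h_j$, and $\rho=\mathbf 1_0-\tilde P$. Then $\|\rho\|_w\leq\|\mathbf 1_0\|_w=1$, so $|\tilde P|\leq2$ on the grid. Put $\pi_k=N^2+Nk^2+k^2(k^2-1)/2$ and $T_k=\beta(N+1,k)^2\pi_k/N^2$. Expanding gives
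\begin{equation*}
(N+k+1)\pi_k-(N-k)\pi_{k+1}=\tfrac12(2k+1)k^2(k+1)^2.
\end{equation*}
By Equation \ref{norms}, this says that $T_k-T_{k+1}=1/h_{k-1}$. As $T_{N+1}=0$, we get $\|\rho\|_w^2=\sum_{j\geq k-1}1/h_j=T_k$. With $\ell=\lceil k^2/N\rceil$, this yields $\|\rho\|_w\leq2\ell\,\beta(N+1,k)$.

Next, $\rho$ is a combination of eigenfunctions of $\mathcal H$ with eigenvalues at least $(k-1)(k+2)\geq k^2$. So $\rho=\mathcal Hf$ with $\|f\|_w\leq\|\rho\|_w/k^2$. Taking $f$ to be zero off the grid, we have
\begin{equation*}
|\mathcal Hf(r)|\leq N\big[(2r+3)|f(r)|+(r+3)|f(r+1)|+r|f(r-1)|\big].
\end{equation*}
Since $w(r)\geq(r+1)^2/2$, it follows that $\|\rho\|_2\leq8N\|f\|_w$. Together with $\|\rho\|_2\leq\|\rho\|_w$, this gives $\|\rho\|_2\leq C\|\rho\|_w/\ell$. Finally, $\sum_{r\geq\ell}1/w(r)\leq2/\ell$. Applying Cauchy--Schwarz separately to $r<\ell$ and $r\geq\ell$,
\begin{equation*}
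\sum_r|\rho(r)|\leq\sqrt\ell\,\|\rho\|_2+\sqrt{2/\ell}\,\|\rho\|_w\leq C\sqrt\ell\,\beta(N+1,k)\leq C\,\Gamma(N+1,k).\qedhere
\end{equation*}
\end{proof}

\begin{lemma}\label{Dual}
For $1\leq k<N$ there is $g:\{0,\dots,N\}\to[-1,1]$ such that $g(0)\geq\Gamma(N,k)/12$ and $\sum_rg(r)P(r)=0$ for every polynomial $P$ of degree less than $k$.
\end{lemma}

\begin{proof}
Take $\alpha=0$ and write $\beta=\beta(N,k)$. Let $\rho=\sum_{j\geq k}Q_j/h_j$ on $\{0,\dots,N-1\}$, extended by zero to all integers. Equation \ref{norms} gives $1/h_j=\beta(N,j)^2-\beta(N,j+1)^2$, so $\rho(0)=\|\rho\|_2^2=\beta^2$. The function $G(r)=\rho(r)+\rho(r-1)$ is supported on $\{0,\dots,N\}$, is orthogonal to polynomials of degree less than $k$, and has $G(0)=\beta^2$ and $|G|\leq2\beta$. We show that also $|G|\leq10\beta\sqrt N/k$. Then $(1+k/\sqrt N)\max|G|\leq12\beta$, and $g=G/\max|G|$ has the required properties.

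Let $J$ take the value $j\in\{k,\dots,N-1\}$ with probability $1/(h_j\beta^2)$. By Equation \ref{logbeta},
\begin{equation*}
\Pr(J\geq j)=\beta(N,j)^2/\beta^2\leq e^{-(j^2-k^2)/N}.
\end{equation*}
Hence $\mathbb E(J^2-k^2)^2\leq2N^2$. As $J\leq N$, we get
\begin{equation*}
\|\mathcal H\rho-k^2\rho\|_2=\beta\big(\mathbb E(J^2+J-k^2)^2\big)^{1/2}\leq3N\beta.
\end{equation*}

Let $b_r=(r+1)(N-1-r)$ for $0\leq r<N$ and $b_r=0$ otherwise, so that $|b_r-b_{r-1}|\leq N$. Put $u_r=(-1)^r\rho(r)$, $v_r=u_{r+1}-u_r$, and $V_r=k^2-4b_r$. Note that $|v_r|=|G(r+1)|$. With $\mathcal H\rho$ also extended by zero,
\begin{equation*}
f_r:=b_r(v_r-v_{r-1})-V_ru_r=(-1)^r(\mathcal H\rho-k^2\rho)(r)+(b_r-b_{r-1})(u_r+u_{r-1}),
\end{equation*}
so $\|f\|_2\leq5N\beta$. Now consider
\begin{equation}\label{energy}
S_r=b_rv_r^2-V_ru_ru_{r+1}=\tfrac14\big[k^2v_r^2-V_r(u_r+u_{r+1})^2\big].
\end{equation}
It vanishes for $r<0$, and
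\begin{equation*}
S_r-S_{r-1}=f_r(u_{r+1}-u_{r-1})+(b_r-b_{r-1})(u_r+u_{r-1})^2.
\end{equation*}
Summing and using Cauchy--Schwarz gives $|S_r|\leq14N\beta^2$ for all $r$.

Choose $r$ to maximize $|v_r|$. Changing the sign of $u$ if needed, assume that $v_r>0$. Since $v_r\geq v_{r-1}$, the definition of $f_r$ gives $V_ru_r\geq-5N\beta$. Since $v_{r+1}\leq v_r$, it gives $V_{r+1}u_{r+1}\leq5N\beta$, and hence $V_ru_{r+1}\leq9N\beta$. If $V_r>0$, then $V_ru_r<V_ru_{r+1}$, so both are at most $9N\beta$ in absolute value and $V_r(u_r+u_{r+1})^2\leq36N\beta^2$. The last inequality is trivial if $V_r\leq0$. Equation \ref{energy} now gives $k^2v_r^2\leq92N\beta^2$, as required.
\end{proof}

\subsection{From Polynomials to Menus}

Say that numbers $(c_B)_{B\in\mathcal D}$, indexed by a family $\mathcal D$ of menus, approximate the menu $A$ with error $E$ and weight $K$ if $\sum_B|c_B|\leq K$ and, for every preference $\succ$,
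\begin{equation*}
\sum_{x\in X}\Big|\mathbf 1\{M(\succ,A)=x\}-\sum_{B\in\mathcal D}c_B\mathbf 1\{M(\succ,B)=x\}\Big|\leq E.
\end{equation*}
A member of $\mathcal D$ approximates itself with error zero and weight one.

\begin{lemma}\label{Reduction}
Suppose that every menu can be approximated from $\mathcal D$ with error $E$ and weight $K$. Let $\nu=\nu_{A_0}$, and suppose that some distribution $\mu$ satisfies $\|\nu M_B-\mu\|\leq\eta'$ for all $B\in\mathcal D$. Then $D(t)\leq4\tau(t)(E+K\eta')$.
\end{lemma}

\begin{proof}
For every menu $A$,
\begin{equation*}
\nu M_A-\mu=\sum_{\succ}\nu(\succ)\sum_x\mathbf 1\{M(\succ,A)=x\}\,[t(x,\succ)-\mu],
\end{equation*}
and each bracket has norm at most one. So $\nu M_A-\mu$ is within $E$ of $\sum_Bc_B(\nu M_B-\mu)$, and its norm is at most $E+K\eta'$. Applying this to both $A$ and $A_0$ gives $\|\nu M_A-\nu\|\leq2(E+K\eta')$. Since $\nu_A-\nu=\sum_{s\geq0}(\nu M_A-\nu)M_A^s$, we get $\|\nu_A-\nu\|\leq2\tau(t)(E+K\eta')$. The triangle inequality finishes the proof.
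\end{proof}

Fix a pair $B_0$. Any menu $B$ can be turned into $B_0$ by at most $|B|+2$ single additions and deletions: first delete down to a pair, and then exchange elements by passing through triples. By Equation \ref{phi}, $(k,\eta)$-local invariance therefore implies
\begin{equation}\label{path}
\|\nu M_B-\nu M_{B_0}\|\leq(k+2)\eta\qquad\text{whenever }|B|\leq k.
\end{equation}

The position of an element in a ranked set is the number of elements of that set ranked above it. In a set of size $a$, the element in position $r$ is best in $\binom{a-1-r}{j-1}$ subsets of size $j$. This is a polynomial in $r$ of degree $j-1$.

\begin{lemma}\label{Weights}
Let $|A|=a$ and $2\leq k\leq a\leq b$. There are numbers $c_2,\dots,c_k$ such that the coefficients $c_B=c_{|B|}$, for $B\subseteq A$ with $2\leq|B|\leq k$, approximate $A$ with error $C\,\Gamma(b,k)$. The error is zero if $k=a$. Moreover,
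\begin{equation}\label{coef}
\sum_{j=2}^k\binom{b'}{j}|c_j|\leq a\left(\frac{30b'}{a}\right)^k\qquad\text{for every integer }b'\geq a.
\end{equation}
\end{lemma}

\begin{proof}
If $k<a$, take $\tilde P$ from Lemma \ref{Primal} with $N=b-1$ and let $P(r)=(1-\frac r{a-1})\tilde P(r)$. If $k=a$, let $P$ interpolate $\mathbf 1_0$ on $\{0,\dots,a-1\}$. In both cases $P$ has degree less than $k$, vanishes at $a-1$, and satisfies $|P|\leq2$ on $\{0,\dots,a-1\}$. Let $f(i)=P(a-1-i)$ and $\nabla_sf(i)=f(i+s)-f(i)$. Since $f(0)=0$, Newton's formula gives
\begin{equation*}
P(r)=\sum_{j=2}^kc_j\binom{a-1-r}{j-1},\qquad c_j=\nabla_1^{j-1}f(0).
\end{equation*}
For every preference, the error of these coefficients is $\sum_{r=0}^{a-2}|\mathbf 1_0(r)-P(r)|$. This is zero if $k=a$, and otherwise it is at most the sum in Lemma \ref{Primal}.

Let $s=\lfloor a/k\rfloor\geq a/(2k)$. On polynomials, Newton's formula also gives $\nabla_1=(1+\nabla_s)^{1/s}-1$. Every coefficient of the power series $(1+\omega)^{1/s}-1$ is at most $1/s$ in absolute value, and its constant term is zero. So the coefficient of $\omega^l$ in its $(j-1)$th power is at most $s^{1-j}2^l$ in absolute value. Also $|\nabla_s^lf(0)|\leq2^{l+1}$ for $l<k$, because $(k-1)s\leq a-1$, while $\nabla_s^lf=0$ for $l\geq k$. Thus $|c_j|\leq4^ks^{1-j}$, and
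\begin{equation*}
\sum_{j=2}^k\binom{b'}j|c_j|\leq4^ks\left(\frac{b'}a\right)^k\sum_{j\geq0}\frac{(a/s)^j}{j!}\leq a\left(\frac{4e^2b'}{a}\right)^k.\qedhere
\end{equation*}
\end{proof}

\subsection{A Construction}

Let $m\geq4$. Split $X$ into disjoint sets $Y=\{y_1,\dots,y_m\}$, $W=\{w_1,\dots,w_m\}$, $Z$, and $U$, where $|Z|=z$ and $U$ may be empty. Let $g:\{0,\dots,z-1\}\to[-1,1]$ satisfy $g(0)>0$ and $\sum_rg(r)=0$.

For a menu $B$ that meets $Z$ and misses $U$, let $F(B)$ be the expectation of $g(r)$, where $r$ is the position of the best element of $B\cap Z$ in a uniformly random ranking of $Z$. For all other menus let $F(B)=0$. If $g$ is orthogonal to polynomials of degree less than $k$, then $F(B)=0$ whenever $|B\cap Z|\leq k$.

\begin{lemma}\label{Construction}
For each $\tau\geq2$ there are a full support $t$ with $\tau(t)\leq\tau$ and a distribution $\nu$ such that $\|\nu M_B-\nu\|\leq|F(B)|$ for every menu $B$ and
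\begin{equation*}
R(t)\geq\left(1-\frac3m\right)\frac{\tau g(0)}{2m^3+\tau g(0)}.
\end{equation*}
\end{lemma}

\begin{proof}
For $j\leq m$, $s\in\{0,1\}$, and a ranking $\sigma$ of $Z$, define $\succ_{j,s,\sigma}$ as follows. It ranks $U\cup\{w_j\}$ first, in a fixed order. It then ranks $Z$ by $\sigma$. It ranks the remaining $2m-1$ alternatives last, in one of two different fixed orders according to $s$. Let $\succ_j$ be a preference that ranks $y_j$ first. All these preferences are distinct.

Let $\lambda$ be uniform on the preferences $\succ_{j,0,\sigma}$, over all $j$ and $\sigma$. Let $\mu_j$ put mass $1-1/m$ on $\succ_j$ and spread the rest uniformly over the $\succ_{j,1,\sigma}$. Let $\pi$ be uniform on the preferences not listed so far. The supports of $\lambda,\mu_1,\dots,\mu_m,\pi$ partition $\mathcal L(X)$.

We first define a transition function $t^0$ without full support, with matrices $M^0_B$. It draws the next preference from whichever of these distributions supports the current one, with two exceptions. Both apply only when the agent consumes an element of $Z$, whose position under $\sigma$ we call $r$.
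\begin{enumerate}
\item At $\succ_{j,0,\sigma}$, it draws instead from $\mu_j$ with probability $\max\{g(r),0\}/(m(m-1))$.
\item At $\succ_{j,1,\sigma}$, it draws instead from $\lambda$ with probability $\max\{-g(r),0\}$.
\end{enumerate}
Let $\nu^0=(1-1/m)\lambda+m^{-2}\sum_j\mu_j$. For each $j$, it gives total mass $(m-1)/m^2$ to the $\succ_{j,0,\sigma}$ and $1/m^3$ to the $\succ_{j,1,\sigma}$. Therefore
\begin{equation*}
\nu^0M_B^0-\nu^0=\frac{F(B)}{m^3}\sum_{j:\,w_j\notin B}(\mu_j-\lambda).
\end{equation*}
For $\xi\in[0,1)$, put $\nu=(1-\xi)\nu^0+\xi\pi$ and $t=\frac1\tau\nu+(1-\frac1\tau)t^0$. Then $\tau(t)\leq\tau$, stationary distributions are unique, and $\|\nu M_B-\nu\|\leq|F(B)|$. If $\xi>0$, then $t$ has full support. Each stationary distribution is $1-\xi$ times its value at $\xi=0$, plus $\xi\pi$. It thus suffices to prove the bound on $R(t)$, with strict inequality, at $\xi=0$.

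Consider $A_i=X\setminus(U\cup\{w_i\})$. From this menu, $\succ_{j,s,\sigma}$ chooses $w_j$ if $j\neq i$ and the top element of $Z$ if $j=i$. Since $g(0)>0$, we have $\mu_jM^0_{A_i}=\mu_j$ for all $j$, and
\begin{equation*}
\lambda M^0_{A_i}=(1-a)\lambda+a\mu_i,\qquad a=\frac{g(0)}{m^2(m-1)}.
\end{equation*}
Solving the stationarity equation gives
\begin{equation*}
\nu_{A_i}=\nu+\kappa(\mu_i-\lambda),\qquad\kappa=\left(1-\frac1m\right)\frac{(\tau-1)a}{1+(\tau-1)a}.
\end{equation*}

Let $B$ consist of $Y$ and one element of $Z$. Then $F(B)=0$, so $\nu_B=\nu$. Among the listed preferences, only $\succ_i$ chooses $y_i$ from $A_i$ or from $B$. Hence
\begin{equation*}
\sum_{i=1}^mp(y_i,A_i)-\sum_{i=1}^mp(y_i,B)=(m-1)\kappa.
\end{equation*}
For a random utility model the left side is at most zero, because $B\subseteq A_i$. Replacing $p$ by the best fitting random utility model changes the first sum by at most $mR(t)$ and the second by at most $R(t)$. So $R(t)\geq\frac{m-1}{m+1}\kappa$. The claim follows from $\frac{(m-1)^2}{m(m+1)}>1-\frac3m$ and $(\tau-1)a\geq\tau g(0)/(2m^3)$.
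\end{proof}

\subsection{Proof of Theorem \ref{Main}}

\begin{proof}
Let $\mathcal D$ be the menus of size at most $k$. By Lemma \ref{Weights} with $b=n$, every larger menu is approximated from $\mathcal D$ with error $C\,\Gamma(n,k)$. Equation \ref{path} and Lemma \ref{Reduction}, with $\eta'=0$, give the first part.

For the second part, let $m\geq4$ and $k\leq n-2m-2$. Apply Lemma \ref{Construction} with $U=\emptyset$, $z=n-2m$, and $g$ from Lemma \ref{Dual} with $N=z-1$. Then $\nu$ is stationary at every menu of size at most $k$, so $t$ is $k$-locally invariant. Thus
\begin{equation}\label{lower}
\bar R(n,k,\tau)\geq\left(1-\frac3m\right)\frac{\tau\,\Gamma(n-2m-1,k)}{24m^3+\tau\,\Gamma(n-2m-1,k)}.
\end{equation}
Take $m=4$. The identity $\beta(N,k)^2=(1-k^2/N^2)\beta(N+1,k)^2$ gives
\begin{equation*}
\Gamma(n-9,k)\geq\left(1-\frac{k^2}{(n-9)^2}\right)^{9/2}\Gamma(n,k).
\end{equation*}
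When $k\leq\min\{\theta n,n-10\}$, the ratio $k/(n-9)$ is bounded away from one in terms of $\theta$ alone. This proves the second part.
\end{proof}

\subsection{Proof of Theorem \ref{Threshold}}

\begin{proof}
The function $\artanh(u)/u$ is positive and Lipschitz on compact subsets of $[0,1)$. Hence, for fixed $s$ and $k/n$ bounded away from one, Equation \ref{logbeta} gives
\begin{equation}\label{rate}
-\log\beta(n-s,k)=(1+o(1))\,nI(k/n).
\end{equation}
Note also that $k^*\to\infty$, that $I$ is convex with $I(0)=0$, and that the suprema in the theorem are nonincreasing in $k$.

In the first case $k^*\leq n/(1+\xi)$, so $nI(k^*/n)=\log\tau$. We may lower $k$ to $\lceil(1+\xi/2)k^*\rceil$. Then $k/n$ is bounded away from one, and $nI(k/n)\geq(1+\xi/2)\log\tau$ by convexity. As $k^2/(2n)\leq nI(k/n)$, we have $\log(1+k/\sqrt n)=o(nI(k/n))$. Equation \ref{rate} gives $\tau\Gamma(n,k)\to0$, and Theorem \ref{Main} applies.

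In the second case $k\leq(1-\xi)n$ and $nI(k/n)\leq(1-\xi)\log\tau$. For each fixed $m$, Equation \ref{rate} gives $\tau\Gamma(n-2m-1,k)\to\infty$. By Equation \ref{lower}, $\liminf\bar R\geq1-3/m$, and $m$ is arbitrary.

The formula for $k^*$ follows from $I(u)\sim u^2/2$ as $u\to0$.
\end{proof}

\subsection{Proof of Theorem \ref{Noise}}

Since $L\geq\log(2/\epsilon_0)$, we may assume from now on that $L$ and $n$ exceed any given absolute constant. We record one consequence of the lemmas. Suppose that positive integers $z'$ and $d$ satisfy
\begin{equation}\label{room}
z'\geq d+1+d^2/L.
\end{equation}
By Lemma \ref{Dual} and Equation \ref{betabounds}, there is $g:\{0,\dots,z'-1\}\to[-1,1]$, orthogonal to polynomials of degree less than $d$, with $g(0)\geq e^{-L/2}/12$. Lemma \ref{Construction} with $m=4$, applied to this $g$ or to its extension by zeros, gives
\begin{equation}\label{bad}
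R(t)\geq\min\left\{\frac18,\frac{\tau g(0)}{1024}\right\}\geq\min\left\{\frac18,\frac{\epsilon e^{L/2}}{12288}\right\}>\epsilon.
\end{equation}
Let $d_0=\lfloor\frac14\min\{n,\sqrt{nL}\}\rfloor$. Condition \ref{room} holds for $d=d_0$ and every $z'\geq\lfloor(n-8)/2\rfloor$.

\begin{proof}[Proof of Theorem \ref{Noise}]
Write $H=\log(1/\eta)\geq4L+4\log n$.

For the upper bound, let
\begin{equation*}
d=\lfloor\min\{\sqrt{nL},H/16\}\rfloor,\qquad s=\lceil16nL/d^2\rceil,\qquad k=\min\{n,ds\}.
\end{equation*}
Then $d\geq3$ and $ds\leq C(\sqrt{nL}+nL/H)$. Let $\mathcal D$ be the menus of size at most $k$. Split a menu $A$ with $|A|>k$ into $b=\lceil|A|/s\rceil$ nonempty blocks of size at most $s$. Then $d<b\leq2n/s\leq d^2/(8L)$.

A preference ranks the blocks by their best elements, and the best element of a union of blocks is the best element of its best block. We can therefore apply Lemma \ref{Weights} to the set of blocks. It approximates $A$ by unions of at most $d$ blocks, which lie in $\mathcal D$. The error is $C\,\Gamma(b,d)\leq Ce^{-2L}$ and the weight is $b\,30^d\leq ne^{H/4}$. By Equation \ref{path} and Lemma \ref{Reduction}, every $(k,\eta)$-locally invariant $t$ with memory at most $\tau$ has
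\begin{equation*}
D(t)\leq4\tau\big(Ce^{-2L}+n(n+2)e^{-3H/4}\big)\leq C\tau e^{-2L}\leq\epsilon.
\end{equation*}

For the lower bound, take $m=4$, $U=\emptyset$, and $z=n-8$. Equation \ref{bad} with $d=d_0$ and $z'=z$ shows that $k=d_0$ is insufficient, even when the equations hold exactly. This proves the claim if $H\geq\sqrt{nL}/5$.

Otherwise let $d=\lceil H\rceil$ and $z'=d+1+\lceil d^2/L\rceil$. As $d\geq4L$, we have $z'\leq2d^2/L\leq8H^2/L\leq z$. Take $g$ on $z'$ points as above and extend it by zeros to $z$ points. Let $Z'$ be the top $z'$ elements of a random ranking of $Z$. Conditional on $Z'$, the expectation defining $F(B)$ is zero if $|B\cap Z'|\leq d$. Hence, for $|B|\leq k\leq dz/(e^2z')$,
\begin{equation*}
|F(B)|\leq\Pr(|B\cap Z'|>d)\leq\binom k{d+1}\left(\frac{z'}z\right)^{d+1}\leq e^{-d-1}\leq\frac\eta2.
\end{equation*}
Also $F$ vanishes on pairs, so $\nu$ is stationary at every pair. By Equation \ref{phi}, $t$ is $(k,\eta)$-locally invariant, and $R(t)>\epsilon$ by Equation \ref{bad}. Since $dz/(e^2z')\geq nL/(60H)$, the required $k$ exceeds both $d_0$ and $nL/(60H)$.
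\end{proof}

\subsection{Proofs of Proposition \ref{Exact} and Theorem \ref{Count}}

\begin{proof}[Proof of Proposition \ref{Exact}]
By Equation \ref{phi}, $t$ passes exactly when $B\mapsto\nu_{A_0}M_B$ is constant on each component of the graph. If the graph is connected, this makes $\nu_{A_0}$ stationary at every menu.

Suppose that it is not connected. Let $\nu$ be uniform, let $v\neq0$ have entries summing to zero, and set $t(x,\succ)=\nu+\psi(\low(x,\succ))v$, where $\psi$ is a real function on sets that vanishes on singletons. Then
\begin{equation*}
\nu M_B-\nu=\Big(\sum_{V\supseteq B}\nu\big(\{\succ:\low(M(\succ,B),\succ)=V\}\big)\,\psi(V)\Big)v.
\end{equation*}
The linear system in parentheses is triangular with a positive diagonal. Choose $\psi$ so that the sum is zero on the component of $A_0$ and one elsewhere. For small $v$, $t$ is a full support transition function that passes but is not menu invariant.

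Finally, the graph of all the equations is connected and has $2^n-n-1$ vertices, so its spanning trees have $2^n-n-2$ edges.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Count}]
For the lower bound, take a test of size less than $2^{d_0}$. It involves fewer than $2^{d_0+1}$ menus, counting $A_0$. Fix $Y$ and $W$ with $m=4$. Draw $Z$ uniformly among the subsets of $X\setminus(Y\cup W)$ of size $z=\lfloor(n-8)/2\rfloor$, and let $U$ be the remainder. Take $g$ as in Condition \ref{room}, with $d=d_0$ and $z'=z$.

If $F(B)\neq0$, then $B\setminus(Y\cup W)$ has more than $d_0$ elements and is contained in $Z$. For a given $B$ this has probability at most $2^{-d_0-1}$. So for some $Z$, the function $F$ vanishes at every menu involved in the test. The resulting $t$ has $\nu_{A_0}=\nu$ and passes, yet $R(t)>\epsilon$ by Equation \ref{bad}.

For the upper bound, Proposition \ref{Exact} covers $L\geq n$, so assume that $L<n$. For a menu of size $a$, take $c_2,\dots,c_{k_a}$ from Lemma \ref{Weights} with $b=a$ and $k_a=\min\{a,\lceil\sqrt{8aL}\rceil\}$. The error is at most $Ce^{-2L}$. Since $\sqrt a\log(30n/a)\leq C\sqrt n$, Equation \ref{coef} gives
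\begin{equation*}
\sum_j\binom nj|c_j|\leq K:=\exp(C\sqrt{nL})\qquad\text{for every }a.
\end{equation*}
Let $\zeta=e^{-2L}/(nK)$ and $S=\lceil2n/\zeta^2\rceil$. For each $j\in\{2,\dots,n\}$, draw $S$ independent uniform subsets $B$ of $X$ of size $j$. Given $x\in V\subseteq X$, Hoeffding's inequality shows that the fraction of these draws with $x\in B\subseteq V$ is within $\zeta$ of $\binom{|V|-1}{j-1}/\binom nj$, except with probability $2e^{-4n}$. There are at most $n^22^n$ triples $(j,x,V)$, so some realization satisfies all these estimates. Let $\mathcal D$ be the menus drawn in that realization.

Given a menu $A$ of size $a$, assign the coefficient $c_j\binom nj/S$ to each draw $B\subseteq A$ of size $j\leq k_a$, adding coefficients over repeated draws. Fix $\succ$ and $x\in A$. A subset $B$ of $A$ has best element $x$ exactly when $x\in B\subseteq A\cap\low(x,\succ)$. So the total coefficient on such draws is within $\zeta K$ of the corresponding total in Lemma \ref{Weights}. Summing over $x$, we see that $A$ is approximated from $\mathcal D$ with error $Ce^{-2L}+n\zeta K\leq Ce^{-2L}$.

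Join each member of $\mathcal D$ to a fixed pair $A_0$ by a path of at most $n+2$ equations. The resulting test has size at most $n(n+2)S\leq\exp(C\sqrt{nL})$. If $t$ passes, Lemma \ref{Reduction} with $\eta'=0$ gives $D(t)\leq C\tau e^{-2L}\leq\epsilon$.
\end{proof}

\end{document}
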